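# The Percolation Backbone Dimension to Four Loops from Conformal Skeleton Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the expansion of the fractal dimension $D_B$ of the percolation backbone in $\epsilon=6-d$ from three to four loops. The weights that the random resistor network assigns to Feynman diagrams factorize, so that $D_B$ obeys a skeleton equation. A sum rule following from conformal invariance fixes the skeletons in terms of the known renormalization group functions of $\phi^3$ theory and a few elementary integrals. With $\zeta_n=\zeta(n)$, the new term in $D_B$ is
$$\left[\frac{35738719}{1801088541}+\frac{1913816}{9529569}\zeta_3+\frac{20}{2401}\zeta_4-\frac{640}{3087}\zeta_5\right]\epsilon^4\approx0.05529\,\epsilon^4 .$$

---

Transport through a critical percolation cluster uses only a small part of it [1]. Let the occupied bonds of a $d$-dimensional lattice be resistors, and feed a current into a site $x$ and out of a site $x'$ of the same cluster. The current is confined to the bonds that lie on self-avoiding paths from $x$ to $x'$. These bonds form the backbone, whose mean mass grows as $|x-x'|^{D_B}$. No scaling relation is known that expresses $D_B$ through the exponents $\eta$ and $\nu$.

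Harris and Lubensky [2] expanded $D_B$ to second order in $\epsilon=6-d$. Janssen, Stenull and Oerding [3] reached third order by reading Feynman diagrams as resistor networks. To our knowledge theirs is still the longest series, and it is the one with which later simulations were compared [4]. Meanwhile $\eta$ and $\nu$ have been calculated to four loops by Gracey [5] and then to five and six loops [6]. Nolin, Qian, Sun and Zhuang [7] have found $D_B$ exactly in $d=2$.

In this letter we obtain the fourth order of $D_B$. We take three things from the literature: the diagrammatic rule of [3], the four-loop functions of [5], and the conformal skeleton expansion of Polyakov, Migdal, Mack and Todorov [8]. Skeleton expansions have been used before to compute exponents [9], and quadratic operators of another cubic model have been renormalized directly at four loops [10]. Our procedure is to infer the skeletons from known exponents and then reassemble them with the weights of the backbone. All statements are meant order by order in perturbation theory.

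The nonlinear random resistor network is described by a cubic field theory [11,3] with propagator
$$\frac{1-\delta_{\vec\lambda,\vec 0}}{p^2+\tau-w\Lambda_r(\vec\lambda)},$$
where $\vec\lambda$ is the replicated current and $r$ is the exponent of the nonlinear Ohm's law. Each line of a diagram is thus either conducting or, with a factor $-1$, insulating. The backbone corresponds to $r\to-1$. By the rule of [3], the part of the two-point vertex function linear in $w$ is then generated by inserting $\varphi^2/2$ into each current-carrying line. At criticality this part scales as $p^{-\psi}$, and
$$D_B=2-\eta+\psi. \tag{1}$$

Let $\ell$ be the line with the insertion, and join the two external legs into a line $\ell_0$. The rule multiplies the ordinary $\phi^3$ integral by
$$W=\sum_A(-1)^{|A|}\,\mathbf 1[\text{some cycle through }\ell\text{ and }\ell_0\text{ avoids }A], \tag{2}$$
where the insulating set $A$ runs over all subsets of the other lines. Such sums are called signed dominations in reliability theory [12]. Expand the indicator by inclusion and exclusion over sets of cycles through $\ell$ and $\ell_0$. Only sets that cover every line survive the sum over $A$, so
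$$W=1-n_1+n_2-n_3+\dots, \tag{3}$$
where $n_k$ counts the sets of $k$ such cycles whose union misses some line.

The weight $W$ factorizes. If a subdiagram contains $\ell$ and is attached by two lines, the cycle must use both. Hence $W$ is the product of the weights of the subdiagram and of the reduced diagram.

Next take a three-leg subdiagram that does not contain $\ell$. A cycle traverses it at most once, so the indicator depends on its interior only through which legs are connected there. Suppose one leg is cut off from the other two. If that leg is $\ell$ or $\ell_0$, the indicator vanishes. Otherwise its conducting and insulating states cancel. Only configurations connecting all three legs remain. They act as a single vertex, and their signed number is the usual Potts factor of the subdiagram. The same argument applies to self-energy subdiagrams.

It therefore suffices to consider skeletons built from full propagators and full vertices. Join the two external legs and the insertion point of an $L$-loop skeleton to one extra vertex. This gives a cubic graph $G$ with $3(L+1)$ edges and a marked edge $e$, the one ending at the insertion. Absence of subdivergences means that every cut of at most three edges isolates a single vertex. The graphs through four loops are [13] the tetrahedron $K$, the bipartite graph $X=K_{3,3}$, the cube $C$, the eight-vertex Möbius ladder $M$, and five graphs with ten vertices. None of these skeletons has more than eight cycles through $\ell$ and $\ell_0$. Table I gives the counts $n_k$ and the weights.

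At the fixed point the full propagator is proportional to $|x|^{-2\Delta}$, and the full vertex to $(|x_{12}||x_{23}||x_{13}|)^{\Delta-d}$, with $\Delta=(d-2+\eta)/2$ [8]. We trade $d$ and $\Delta$ for $\eta$ and
$$\chi=3\Delta-d=(3\eta-\epsilon)/2 .$$
A skeleton maps an insertion $p^{-\psi}$ to a multiple of itself. In the scaling limit the bare term drops out of the Bethe–Salpeter equation, and these multiples must add up to one. Each has a simple pole at $\psi=0$ from its overall divergence. Multiplying by $\psi$, we get
$$\psi=\sum_G v^L\,r_G(\eta,\chi)\,\big\langle W_e\,\rho_e(\psi)\big\rangle_G . \tag{4}$$
The brackets denote the average over the edges of $G$. We normalize $\rho_e(\chi)=1$, and the condition $r_K=1$ defines the squared vertex amplitude $v$. The functions $r_G$ and $\rho_e$ do not depend on the weights. Since skeletons have no subdivergences, they are regular at $\eta=\chi=\psi=0$. We write
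$$c_G=r_G(0,0),\qquad b_e=\rho_e'(\chi),\qquad t=\psi-\chi .$$

We now derive a sum rule for the slopes $b_e$. Give each edge of $G$ its own dimension $\Delta_e$, and let $Z$ be the resulting conformal vacuum diagram divided by the volume of the conformal group. It converges for small $\chi>0$ and nearly equal $\Delta_e$, and is continued analytically from there.

Removing a vertex $i$ leaves a conformal three-point vertex. This is a multiple $f_i$ of the elementary one, because the three-point structure is unique. Hence $Z=f_i\theta_i$, where $\theta_i$ is the vacuum diagram made of two copies of vertex $i$. For equal dimensions all $f_i$ coincide, which shows that $r_G$ does not depend on $e$.

Consider $z=Z\prod_i\theta_i^{-1/2}$. If only one dimension is shifted, to $\Delta_e=\Delta+t$, the vertices at the ends of $e$ behave as $p^{-\psi}$ at zero momentum in $e$. Then $z=f/\theta^L$, where $f\propto v^Lr_G\rho_e/\psi$ and $\theta$ is the unshifted value. The chain rule gives
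$$\sum_e\Big(b_e-\frac1\chi\Big)=\partial\ln\frac{v^Lr_G}{\chi\,\theta^L},\qquad \partial\equiv\frac{\partial}{\partial\Delta}\Big|_d=2\partial_\eta+3\partial_\chi . \tag{5}$$
Subtracting $L$ times the same equation for $K$ removes $v$, $\theta$ and the poles:
$$3(L+1)\langle b_e\rangle_G=6L\,b_K+\partial\ln r_G . \tag{6}$$

Three integrals must be evaluated directly. The first is the triangle $K$. Let $V=1+O(\chi)$ be the full vertex divided by its value at zero external momentum, and write $V^2=2V-1+(V-1)^2$. The term $1$ gives a chain integral $I_0$. In the term $V$, the corner attached to the exchanged line is integrated by the star–triangle relation [14], which leaves a chain integral $I_1$. With $h=d/2$ and $\delta=\psi/2$,
$$I_0\propto\frac{\Gamma(\delta)\Gamma(h-\Delta-\delta)}{\Gamma(h-\delta)\Gamma(\Delta+\delta)},\qquad
I_1\propto\frac{\Gamma(\delta)\Gamma(\frac\Delta2-\delta)\Gamma(h-\Delta+\delta)\Gamma(h-\frac\Delta2-\delta)}{\Gamma(h-\delta)\Gamma(\frac\Delta2+\delta)\Gamma(\Delta-\delta)\Gamma(h-\frac\Delta2+\delta)} .$$
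Because $V\to1$ at large loop momentum, $I_0$ and $I_1$ have the same residue at $\delta=0$, while $(V-1)^2$ gives a term of order $\chi^2$ without a pole. Expanding $2I_1-I_0$, we find $\rho_K=e^{\Phi(\psi)-\Phi(\chi)}$ with
$$\begin{aligned}\Phi(\psi)={}&\psi\left[\tfrac14+\tfrac7{16}\eta-\tfrac98\chi+\tfrac9{32}\psi\right]+\psi\Big[(\tfrac{49}{64}-\tfrac12\zeta_3)\eta^2+(\tfrac32\zeta_3-\tfrac{43}{16})\eta\chi+\kappa\chi^2\\&+(\tfrac{43}{64}-\tfrac12\zeta_3)\eta\psi+(\tfrac12\zeta_3-\tfrac{17}{32})\chi\psi+\tfrac1{192}\psi^2\Big]+\dots\end{aligned} \tag{7}$$
The cubic terms, including the constant $\kappa$, will serve only for checks. For the derivation we need
$$\rho_K=1+t\left[\tfrac14+\tfrac7{16}\eta-\tfrac9{16}\chi+\tfrac5{16}t\right]+\dots \tag{8}$$

The other two integrals are needed only at $\eta=\chi=0$. For $|x-x'|=1$ define
$$I(a_1,a_2;a_3,a_4;a)=\int\frac{\pi^{-6}\,d^6y\,d^6y'}{|y-x|^{2a_1}|y-x'|^{2a_2}|y'-x|^{2a_3}|y'-x'|^{2a_4}|y-y'|^{2a}} .$$
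Put $J(a)=I(1,1;1,1;a)$ and $N(a)=I(2,1;1,1;a)$. Integration by parts [15] gives
$$\begin{aligned}N(a)&=(1-a)J(a+1)+g_1(a+1)g_2(a)=(a-3)J(a)+g_1(a)g_2(a),\\
I(2,1;1,2;a)&=(a-3)N(a)-aJ(a+1)+g_2(a)^2+a\,g_1(a+1)g_2(a),\end{aligned} \tag{9}$$
where $g_2(a)=1/[(a-1)(3-a)]$ and $g_1(a)=g_2(a)/[(a-2)(4-a)]$ are chain integrals.

In momentum space the skeleton $X$ is $J(2+\delta)$. By (9), the function $F(\delta)=\delta(1-\delta)J(2+\delta)$ satisfies
$$F(\delta)+F(\delta+1)=\frac{4}{(1-\delta^2)^2(4-\delta^2)} .$$
It is analytic and polynomially bounded for $0\le\mathrm{Re}\,\delta\le1$. These properties determine it, since an antiperiodic entire function of polynomial growth vanishes. Partial fractions give
$$F(\delta)=q(\delta)+q(1-\delta),\qquad q(\delta)=\frac1{9(1+\delta)}+\frac13\sum_{n\ge1}\frac{(-1)^{n+1}}{(n+\delta)^2}.$$
Hence, at $\eta=\chi=0$,
$$\rho_X=\frac{2F(\delta)}{1-\delta}=1+(\tfrac{13}{12}-\zeta_3)\psi+(\tfrac{53}{48}-\tfrac12\zeta_3)\psi^2+\dots \tag{10}$$

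For a rim edge of $M$ we work in position space. The two vertices that touch neither $\ell$ nor $\ell_0$ are not adjacent, and the star–triangle relation removes both. What remains is $I(2,1;1,2;2-\delta)$, which by (9) equals $\zeta_3-\frac13-\delta+O(\delta^2)$. The Fourier transforms of $\ell$ and of the whole diagram supply the factor $\rho_K$. With $c_M=3\zeta_3-1$ we obtain, at leading order,
$$c_Mb_{\rm rim}=\tfrac14c_M-\tfrac32=\tfrac14(3\zeta_3-7). \tag{11}$$

The remaining information comes from two other insertions. Consider the cubic theory with a general coupling tensor. Following [5], let $T_2$ be the factor of the one-loop self-energy, and let $T_3,T_5,T_{71},T_{72}$ be the vertex factors of $K,X,C,M$. If the insertion is a third external leg, its exponent is $\chi$ and its weights are these vertex factors. Equation (4) becomes
$$\chi=T_3v+T_5r_Xv^2+(T_{71}r_C+T_{72}r_M)v^3+v^4\sum_{L=4}c_GT_G+\dots \tag{12}$$

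If the insertion is the mass operator, its exponent is $\nu^{-1}-2+\eta\equiv T_2m$. Its weight is $T_2S_e$, where $S_e$ is the vertex factor of the graph left when $e$ and its two endpoints are erased and the adjacent edges are rejoined in pairs. From Table I,
$$m=\rho_Kv+T_3r_X\rho_Xv^2+\Big[T_3^2\big(r_C\rho_C+\tfrac23r_M\rho_{\rm rim}\big)+\tfrac13T_5r_M\rho_{\rm rung}\Big]v^3+\Sigma v^4+\dots, \tag{13}$$
with all $\rho_e$ taken at $\psi=T_2m$ and
$$\Sigma=\tfrac{8\zeta_3+10\zeta_5}{3}T_3^3+\tfrac{20\zeta_5-8\zeta_3}{3}T_3T_5+\tfrac{1+\zeta_3+5\zeta_5}{3}T_{71}+\tfrac{4\zeta_3+35\zeta_5-2}{6}T_{72}.$$

The left-hand sides are known. In terms of Eqs. (3.1), (3.2) and (3.4) of [5], one has $\eta=2\gamma_\phi$, $\chi=3\gamma_\phi-2\beta/g$ and $T_2m=2\gamma_{\mathcal O}$. With $u=-g^2$ these read
$$\begin{aligned}
\eta={}&\tfrac16T_2u+\tfrac1{216}T_2(24T_3-11T_2)u^2+\dots,\\
\chi={}&T_3u+(T_3v_2+\tfrac12T_5)u^2\\&+\left[T_3\bar v_3-\tfrac{11}{48}T_2T_5+(\tfrac{71}{24}-\tfrac52\zeta_3)T_3T_5+T_{71}+c_MT_{72}\right]u^3+\chi_4u^4+\dots,\\
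m={}&u+(T_3-\tfrac1{24}T_2)u^2\\&+\left[\tfrac{95}{216}T_2^2-(\tfrac{79}{96}+\tfrac12\zeta_3)T_2T_3+(\tfrac{65}{48}+\zeta_3)T_3^2+\tfrac78T_5\right]u^3+m_4u^4+\dots,
\end{aligned} \tag{14}$$
where
$$v_2=\tfrac34T_3-\tfrac7{24}T_2,\qquad \bar v_3=\tfrac{119}{864}T_2^2-\tfrac{11}{24}T_2T_3-\tfrac9{16}T_3^2 .$$
The constant $c_G$ is the coefficient of $T_Gu^L$ in $\chi$. The other terms of $\chi_4$ and $m_4$ that we use are in Table II.

The skeleton expansion only regroups diagrams, and the $T$'s merely label them. We may therefore compare (12) and (13) with (14) monomial by monomial. Write $v=u+v_2u^2+v_3u^3+v_4u^4+\dots$. The terms of (12) containing only $T_2$ and $T_3$ identify $v_2$ with the expression above. Together with the $T_5u^3$ term of (13), they give $v_3=\bar v_3+(\frac43-\zeta_3)T_5$. It follows that
$$\begin{aligned}\eta&=T_2\left[\tfrac16v-(\tfrac1{432}T_2+\tfrac1{72}T_3)v^2+\dots\right],\\
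m&=v+\tfrac14(T_2+T_3)v^2+\mu_3v^3+\mu_4v^4+\dots,\\
\mu_3&=\tfrac{43}{96}T_2^2-(\tfrac{19}{32}+\tfrac12\zeta_3)T_2T_3+(\tfrac{37}{24}+\zeta_3)T_3^2+(\zeta_3-\tfrac{11}{24})T_5,\\
v_4&=m_4-\mu_4-\tfrac14(T_2+T_3)(2v_3+v_2^2)-3v_2\mu_3 .\end{aligned} \tag{15}$$
The terms $T_2T_5u^3$ and $T_3T_5u^3$ of (12) yield
$$2r_X=1+\tfrac34\eta+(\tfrac74-3\zeta_3)\chi+\dots \tag{16}$$

At fourth order we begin with $T_{71}$ and $T_{72}$. They enter $\mu_4$ through $\Sigma$, and through the term $t/4$ of (8), which adds $-(T_{71}+c_MT_{72})/4$. By (15), $v_4$ contains
$$(\tfrac{155}{36}+2\zeta_3-\tfrac{20}3\zeta_5)T_{71}+(-\tfrac{155}{36}+\tfrac{23}{12}\zeta_3+\tfrac32\zeta_4)T_{72}.$$
Inserting this into (12), we get to first order
$$\begin{aligned}r_C&=1+\tfrac32\eta+(\tfrac{23}6+\tfrac{16}3\zeta_3-\tfrac{40}3\zeta_5)\chi,\\
r_M&=c_M-(\tfrac32+\tfrac32\zeta_3-\tfrac{27}4\zeta_4)\eta-(\tfrac{23}6+\tfrac12\zeta_3+\tfrac92\zeta_4)\chi .\end{aligned} \tag{17}$$
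The sum rule (6) now reads $4c_M(b_{\rm rung}+2b_{\rm rim})=9\zeta_3-19$. With (11),
$$c_Mb_{\rm rung}=\tfrac14(3\zeta_3-5). \tag{18}$$

Next come the terms of $\mu_4$ proportional to $T_5$. Apart from $\Sigma$, Eq. (13) gives $T_5$ times
$$\begin{aligned}&(\tfrac14\zeta_3-\tfrac{73}{96})T_2+(\tfrac{21}{32}+\tfrac38\zeta_3)T_3&&\text{from }K,\\
&(\tfrac16-\tfrac12\zeta_3)T_3&&\text{from }X,\\
&(-\tfrac12+\tfrac16\zeta_3+\tfrac38\zeta_4)T_2-(\tfrac{31}{36}+\tfrac5{12}\zeta_3+\tfrac32\zeta_4)T_3&&\text{from }M.\end{aligned}$$
By (15), $v_4$ then contains
$$(-\tfrac{2009}{1728}+\tfrac{55}{48}\zeta_3-\tfrac5{16}\zeta_4)T_2T_5+(\tfrac{731}{108}-\tfrac{469}{72}\zeta_3+\tfrac14\zeta_4)T_3T_5 .$$
The terms $T_2^2T_5$, $T_2T_3T_5$ and $T_3^2T_5$ of (12) fix the quadratic part of (16):
$$2r_X^{(2)}=\tfrac38\eta^2+(\tfrac{13}4+\tfrac32\zeta_3-\tfrac{27}4\zeta_4)\eta\chi+(\tfrac{29}{24}-\tfrac52\zeta_3+\tfrac92\zeta_4)\chi^2 . \tag{19}$$
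A last use of (6) gives, to first order,
$$2r_Xb_X=\tfrac{13}{12}-\zeta_3+(\tfrac{25}{12}+\tfrac12\zeta_3-\tfrac94\zeta_4)\eta+(\tfrac{49}{36}-\tfrac73\zeta_3+\tfrac32\zeta_4)\chi . \tag{20}$$
Together with the $t^2$ coefficient from (10), this determines $r_X\rho_X$ completely to second order.

The equations are overdetermined, which allows several checks.

(i) The constant term of (20), obtained from the sum rule, equals the directly calculated slope in (10).

(ii) At $\chi=0$ the vertices are local. The star–triangle relation then gives $r_X=\Gamma(3\alpha)\Gamma(\alpha)^3/[4\Gamma(2\alpha)^3]$ with $\alpha=1-\eta/2$. This reproduces the $\eta$ and $\eta^2$ terms of (16) and (19).

(iii) Equation (12) predicts $\frac{85}{48}-\frac74\zeta_3$ for the $T_5^2$ term of $\chi_4$, and (13) predicts the first three terms of $\mu_3$. All agree with [5].

(iv) For the $T_2^2T_3$ term of $\mu_4$, Eqs. (7) and (13) give $-\frac{697}{864}+\frac{11}{36}\zeta_3-\frac3{16}\zeta_4$. The same value follows from (15) and Table II. This tests the $\eta\chi$ term of (19).

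(v) The star–triangle relation gives, up to a function of $d$,
$$\frac{\chi v}{\theta}\propto e^{\Phi(\chi)}\,\frac{\Gamma(\frac\Delta2)\Gamma(h-\Delta)^2\Gamma(1+\frac\chi2)}{\Gamma(h-\frac\Delta2)\Gamma(\Delta)^2\Gamma(h-\frac\chi2)} .$$
Equation (5) for $K$ then fixes $\kappa=\frac{21}{16}-\frac12\zeta_3$. With this value (13) predicts $\frac{97}{288}+\frac{11}2\zeta_3-\frac32\zeta_4-\frac{20}3\zeta_5$ for the $T_3^3$ term of $\mu_4$, again in agreement with Table II. This tests the $\chi^2$ term of $r_X\rho_X(0)$, which is the combination needed below.

We can now assemble the backbone exponent. The planar graphs in Table I have $W=0$, so $\psi=O(\epsilon^2)$. Equation (4) becomes
$$\psi=-\tfrac12Q_2v^2+Q_3v^3+Q_4v^4+O(\epsilon^5). \tag{21}$$
Here $Q_2=2r_X\rho_X$, $Q_3=\frac23r_M(\rho_{\rm rung}+\rho_{\rm rim})$ and $Q_4=-\frac1{15}(25c_2+34c_3+46c_4+60c_5)$. To the required order,
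$$\begin{aligned}Q_2={}&1+\tfrac34\eta+(\tfrac23-2\zeta_3)\chi+(\tfrac{13}{12}-\zeta_3)\psi+\tfrac38\eta^2\\&+(\tfrac76+\zeta_3-\tfrac92\zeta_4)\eta\chi+(\tfrac{137}{144}-\tfrac23\zeta_3+3\zeta_4)\chi^2,\\
Q_3={}&4\zeta_3-\tfrac43-(2+2\zeta_3-9\zeta_4)\eta-(\tfrac{28}9+\tfrac53\zeta_3+6\zeta_4)\chi,\\
Q_4={}&\tfrac13(5+17\zeta_3-140\zeta_5).\end{aligned} \tag{22}$$

For percolation $(T_2,T_3,T_5,T_{71},T_{72})=(-1,-2,5,-11,-12)$. With $\bar\epsilon=\epsilon/7$, the four-loop value of $\eta$ is [5]
$$\begin{aligned}\eta={}&-\tfrac13\bar\epsilon-\tfrac{206}{189}\bar\epsilon^2+\left(-\tfrac{93619}{23814}+\tfrac{256}{21}\zeta_3\right)\bar\epsilon^3\\&+\left(-\tfrac{103309103}{6001128}+\tfrac{189376}{3969}\zeta_3+64\zeta_4-\tfrac{2240}9\zeta_5\right)\bar\epsilon^4+\dots\end{aligned}$$
Solving (12) with $\chi=(3\eta-7\bar\epsilon)/2$ and substituting in (22), we find
$$\begin{aligned}v&=2\bar\epsilon+\tfrac{733}{126}\bar\epsilon^2-\left(\tfrac{6803}{31752}+\tfrac{652}7\zeta_3\right)\bar\epsilon^3+\dots,\\
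Q_2&=1+(8\zeta_3-\tfrac{35}{12})\bar\epsilon+\left(\tfrac{2753}{216}-\tfrac{256}{63}\zeta_3+42\zeta_4\right)\bar\epsilon^2+\dots,\\
Q_3&=4\zeta_3-\tfrac43+\left(\tfrac{118}9+\tfrac{22}3\zeta_3+21\zeta_4\right)\bar\epsilon+\dots\end{aligned}$$
Therefore
$$\psi=-2\bar\epsilon^2+\Big(16\zeta_3-\frac{2075}{126}\Big)\bar\epsilon^3+\Big(\frac{35783}{1176}+\frac{11128}{21}\zeta_3+84\zeta_4-\frac{2240}3\zeta_5\Big)\bar\epsilon^4+O(\epsilon^5), \tag{23}$$
and (1) gives our main result,
$$\boxed{\begin{aligned}D_B={}&2+\frac{\epsilon}{21}-\frac{172}{9261}\epsilon^2+\frac{2(22680\zeta_3-74639)}{4084101}\epsilon^3\\&+\left[\frac{35738719}{1801088541}+\frac{1913816}{9529569}\zeta_3+\frac{20}{2401}\zeta_4-\frac{640}{3087}\zeta_5\right]\epsilon^4+O(\epsilon^5).\end{aligned}} \tag{24}$$
Numerically, $D_B=2+0.04762\epsilon-0.01857\epsilon^2-0.02320\epsilon^3+0.05529\epsilon^4+\dots$. The terms through $\epsilon^3$ coincide with the result of [3], which was not used as input.

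A comparison with simulations requires resummation. As in [3], we work with $\psi$ and impose $\psi=0$ in $d=1$. We also impose the planar value $\psi=-0.148334$, which follows from $D_B=1.643333\ldots$ [7] and $\eta=5/24$. A rational function that meets both conditions and matches (23) is
$$\psi\approx-\frac{2\epsilon^2}{49}\Big(1-\frac\epsilon5\Big)\Big[1+0.002525\,\epsilon+\frac{0.16296\,\epsilon^2}{1+4.941\,\epsilon}\Big]. \tag{25}$$
Table III compares it with the data in [4]. The agreement is good in $d=4$ and reasonable in $d=5$. In $d=3$ a difference of about two standard deviations remains. Much of the shift from the approximant of [3] is due to the planar constraint, and other approximants give somewhat different numbers. We therefore attach no error bars to (25).

We close with two remarks. First, the backbone enters (4) only through the integers $W_e$. The skeleton functions found here can be reused for other scalar quadratic operators of cubic theories whose weights factorize. Second, the factorization and the sum rule (6) hold at every order. A fifth-order calculation along these lines would need the five-loop functions for a general tensor, the weights of the twelve-vertex graphs, and further directly computed derivatives of the $\rho_e$. We have not carried it out.

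---

[1] D. Stauffer and A. Aharony, *Introduction to Percolation Theory* (Taylor & Francis, London, 1992).

[2] A. B. Harris and T. C. Lubensky, J. Phys. A **16**, L365 (1983).

[3] H. K. Janssen, O. Stenull and K. Oerding, arXiv:cond-mat/9901223; H. K. Janssen and O. Stenull, arXiv:cond-mat/9910427.

[4] Z. Zhang, P. Hou, S. Fang, H. Hu and Y. Deng, arXiv:2004.11289.

[5] J. A. Gracey, Phys. Rev. D **92**, 025012 (2015), arXiv:1506.03357.

[6] M. Borinsky, J. A. Gracey, M. V. Kompaniets and O. Schnetz, arXiv:2103.16224; M. Kompaniets and A. Pikelner, Phys. Lett. B **817**, 136331 (2021); O. Schnetz, arXiv:2505.15485; J. A. Gracey, arXiv:2510.05723.

[7] P. Nolin, W. Qian, X. Sun and Z. Zhuang, arXiv:2309.05050.

[8] A. M. Polyakov, JETP Lett. **12**, 381 (1970); A. A. Migdal, Phys. Lett. B **37**, 386 (1971); G. Mack and I. T. Todorov, Phys. Rev. D **8**, 1764 (1973).

[9] A. N. Vasil'ev, Yu. M. Pis'mak and J. R. Honkonen, Theor. Math. Phys. **50**, 127 (1982); A. L. Pismensky, arXiv:1511.03211; V. Gonçalves, arXiv:1809.09572.

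[10] J. A. Gracey, arXiv:1703.03782.

[11] A. B. Harris, Phys. Rev. B **35**, 5056 (1987).

[12] A. Satyanarayana and A. Prabhakar, IEEE Trans. Reliab. **R-27**, 82 (1978).

[13] M. Borinsky and O. Schnetz, arXiv:2206.10460.

[14] M. D'Eramo, L. Peliti and G. Parisi, Lett. Nuovo Cimento **2**, 878 (1971).

[15] K. G. Chetyrkin and F. V. Tkachov, Nucl. Phys. B **192**, 159 (1981). The use of a functional equation in the central index is due to D. I. Kazakov, Theor. Math. Phys. **62**, 84 (1985).

---

**TABLE I.** Skeletons and their weights. $G_1$ is the pentagonal prism, $G_2$ the ten-vertex Möbius ladder and $G_5$ the Petersen graph. To build $G_3$ and $G_4$, take a cube with faces $1234$ and $1'2'3'4'$ and edges $i$–$i'$. Place a vertex 5 on 1–1′, place a vertex 6 on 2–3 (for $G_3$) or on 3–3′ (for $G_4$), and join 5 to 6. Erasing $e$ and rejoining the edges at its two ends produces the lines $\ell$ and $\ell_0$.

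In [5], $G_1,\dots,G_5$ appear as $T_{91}$; $T_{94}$; $T_{93},T_{95},T_{97}$; $T_{92},T_{96},T_{98}$; and $T_{99}$. Each $c_G$ also equals $12(L+1)/|\mathrm{Aut}\,G|$ times the Feynman period of $G$ [13].

| $G$ | $c_G$ | $e$ | number of edges | $S_e$ | $n_1,n_2,n_3,n_4$ | $W_e$ |
|---|---|---|---|---|---|---|
| $K$ | $1$ | any | 6 | $1$ | 1, 0, 0, 0 | 0 |
| $X$ | $1/2$ | any | 9 | $T_3$ | 2, 0, 0, 0 | −1 |
| $C$ | $1$ | any | 12 | $T_3^2$ | 3, 2, 0, 0 | 0 |
| $M$ | $3\zeta_3-1$ | rung | 4 | $T_5$ | 4, 5, 0, 0 | 2 |
| | | rim | 8 | $T_3^2$ | 3, 3, 0, 0 | 1 |
| $G_1$ | $c_1=1+10\zeta_3-10\zeta_5$ | rung | 5 | $T_{71}$ | 6, 14, 10, 1 | 0 |
| | | rim | 10 | $T_3^3$ | 5, 10, 7, 1 | 0 |
| $G_2$ | $c_2=3\zeta_3-1$ | rung | 5 | $T_{72}$ | 7, 20, 22, 5 | −3 |
| | | rim | 10 | $T_3^3$ | 5, 9, 7, 1 | −1 |
| $G_3$ | $c_3=50\zeta_5-35\zeta_3$ | 3′–4′ | 1 | $T_{72}$ | 6, 15, 14, 2 | −2 |
| | | 3–4 | 2 | $T_{72}$ | 7, 20, 20, 4 | −2 |
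| | | 2–6 | 2 | $T_{72}$ | 8, 28, 36, 9 | −6 |
| | | 5–6 | 2 | $T_{71}$ | 7, 21, 24, 5 | −4 |
| | | 3–3′ | 4 | $T_3T_5$ | 6, 14, 12, 2 | −1 |
| | | 1–4 | 4 | $T_3^3$ | 5, 10, 8, 1 | −1 |
| $G_4$ | $c_4=25\zeta_3-25\zeta_5$ | 5–6 | 1 | $T_{71}$ | 6, 14, 12, 1 | −2 |
| | | 2–2′ | 2 | $T_3^3$ | 5, 9, 5, 0 | 0 |
| | | 1–5 | 4 | $T_3T_5$ | 6, 15, 16, 3 | −3 |
| | | 1–2 | 8 | $T_{72}$ | 7, 21, 24, 5 | −4 |
| $G_5$ | $c_5=\frac52\zeta_5-2\zeta_3$ | any | 15 | $T_{72}$ | 6, 15, 16, 2 | −4 |

**TABLE II.** Four-loop coefficients of [5] in the normalization (14). Starred entries are used only in the checks.

| Series | Monomial | Coefficient |
|---|---|---|
| $\chi_4$ | $T_2T_{71}$ | $-\frac58$ |
| | $T_3T_{71}$ | $\frac{187}{18}+\frac{22}3\zeta_3-20\zeta_5$ |
| | $T_2T_{72}$ | $\frac58-\frac{23}8\zeta_3+\frac98\zeta_4$ |
| | $T_3T_{72}$ | $-\frac{187}{18}+\frac{49}6\zeta_3-3\zeta_4$ |
| | $T_2^2T_5$ | $\frac{449}{3456}$ |
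| | $T_2T_3T_5$ | $-\frac{475}{216}+\frac{31}{12}\zeta_3-\frac78\zeta_4$ |
| | $T_3^2T_5$ | $\frac{1957}{216}-\frac{401}{36}\zeta_3+\frac52\zeta_4$ |
| | $T_5^2$ (∗) | $\frac{85}{48}-\frac74\zeta_3$ |
| | $T_2^2T_3^2$ (∗) | $\frac{15713}{31104}-\frac1{24}\zeta_3$ |
| | $T_3^4$ (∗) | $-\frac{773}{192}+\frac52\zeta_3$ |
| $m_4$ | $T_{71}$ | $\frac{79}{18}+\frac73\zeta_3-5\zeta_5$ |
| | $T_{72}$ | $-\frac{79}{18}+\frac{11}6\zeta_3+\frac32\zeta_4+\frac{35}6\zeta_5$ |
| | $T_2T_5$ | $-\frac{1171}{864}+\frac3{16}\zeta_3+\frac1{16}\zeta_4$ |
| | $T_3T_5$ | $\frac{1375}{216}-\frac{287}{36}\zeta_3-\frac54\zeta_4+\frac{20}3\zeta_5$ |
| | $T_2^2T_3$ (∗) | $\frac{30401}{31104}+\frac{101}{144}\zeta_3-\frac3{16}\zeta_4$ |
| | $T_3^3$ (∗) | $-\frac{13}{36}+\frac{41}4\zeta_3-\frac32\zeta_4-\frac{20}3\zeta_5$ |

**TABLE III.** Estimates of $\psi$. In the second row the last term in the bracket of (25) is replaced by $0.00785\,\epsilon^2$, which enforces the planar value without four-loop input. The last row is $D_B-2d_f+d$, where $d_f$ is the fractal dimension of the cluster, evaluated with the data obtained or compiled in [4].

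| | $d=5$ | $d=4$ | $d=3$ |
|---|---|---|---|
| Three loops, approximant of [3] | −0.033 | −0.098 | −0.148 |
| Three loops with planar constraint | −0.033 | −0.102 | −0.158 |
| Four loops, Eq. (25) | −0.034 | −0.104 | −0.162 |
| Simulations | −0.029(4) | −0.105(2) | −0.191(15) |
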